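\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\alpha}

\begin{document}
\title{A stochastic minimum for the commute time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacka and Hern\'andez-Hern\'andez found the drift which minimises the mean, and maximises the Laplace transform, of the time that a reflected diffusion takes to go from $0$ to $1$ and back. They left open whether this drift gives a stochastic minimum. We prove that it does, for general diffusion coefficients and running costs, and even against dynamic controls which choose the drift at each level on first arrival. When the drift is prescribed on an initial interval, we determine exactly when a stochastic minimum exists. For static controls the one-dimensional structure is unnecessary: in any reversible Markov chain, the commute time between states at graph distance $N$ stochastically dominates that of simple random walk on $\{0,\dots,N\}$.
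\end{abstract}
\maketitle

\section{Introduction and motivation}
\subsection{Introduction}
Let $X$ be a diffusion on $[0,1]$ which starts at $0$, reflects instantaneously at both ends, and satisfies
\[
\mathrm dX_t=\sigma(X_t)\dd B_t+\mu(X_t)\dd t
\]
in between. Given a Borel running cost $f\ge0$, write
\[
T_y=\inf\{t:X_t\ge y\},\qquad \Gamma=\inf\{t>T_1:X_t=0\},\qquad J_t=\int_0^tf(X_u)\dd u .
\]
Thus $\Gamma$ is the commute time, and $J_\Gamma=\Gamma$ when $f\equiv1$.

Jacka and Hern\'andez-Hern\'andez \cite{JH} treat $\mu$, or more generally the scale function $s$, as a control. In the \emph{static} problem it is fixed in advance. In the \emph{dynamic} problem its value at a level may depend on everything seen up to the first visit to that level, and cannot be changed afterwards. In both settings they minimise $\E[J_\Gamma]$ and maximise $\E[e^{-\al J_\Gamma}]$. The optimiser does not depend on $\al>0$, and in \cite[Example~6.4]{JH} they raise the following question for $\sigma\equiv f\equiv1$.

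\begin{problem}\label{prob}
Is there one control which maximises $\P(J_\Gamma\le t)$ for every $t$?
\end{problem}

An inequality between Laplace transforms does not imply one between distribution functions, so the results of \cite{JH} do not decide this. The sequel \cite{HJ} minimises the expected cost under other constraints, and we know of no later work on Problem~\ref{prob}.

We write $\xi\preceq\xi'$ if $\P(\xi'\le t)\le\P(\xi\le t)$ for all $t$. Let $\Gamma_*$ be the commute time of standard reflecting Brownian motion on $[0,1]$, so that
\[
\E[e^{-\al\Gamma_*}]=\cosh^{-2}\sqrt{2\al},\qquad
\P(\Gamma_*\le t)=4\sum_{n\ge1}(-1)^{n-1}n\operatorname{erfc}\bigl(n\sqrt{2/t}\bigr).
\]
We assume throughout that $\sigma>0$ is Borel, that $1/\sigma$ is integrable (otherwise no control has finite scale and speed measures), and that
\[
\ell:=\int_0^1\frac{\sqrt{f(u)}}{\sigma(u)}\dd u\in(0,\infty).
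\]

\begin{theorem}\label{main}
For every static or dynamic control started at $0$,
\[
\ell^2\Gamma_*\preceq J_\Gamma .
\]
The two laws coincide if and only if, almost surely, $s'$ is a.e.\ a constant multiple of $\sqrt f/\sigma$. Whether or not that choice is admissible, $\sup\P(J_\Gamma\le t)=\P(\ell^2\Gamma_*\le t)$ for every $t$.
\end{theorem}

For smooth positive coefficients the optimal drift is $-\frac12\sigma^2(\log(\sqrt f/\sigma))'$. It is shown in \cite[Example~6.4]{JH} that there is no stochastic minimum if $\sigma\equiv f\equiv 1$ and the drift is constrained to equal $1$ on $[0,y]$. We show that every constraint on $[0,y]$ which excludes the optimiser has this effect.

\begin{theorem}\label{constr}
Suppose that $f$ is bounded above and away from $0$. Fix $y\in(0,1)$, $x\in[0,y]$ and a scale function $s_0$. Among the controls started at $x$ with $s=s_0$ on $[0,y]$, there is one which stochastically minimises $J_\Gamma$ if and only if $s_0'$ is a constant multiple of $\sqrt f/\sigma$ a.e.\ on $[0,y]$. This holds for both the static and the dynamic problem.
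\end{theorem}

The closing remarks of \cite{HJ} propose the corresponding problem for reversible chains on a graph. The next result solves its static version for a commute which starts and ends at a given vertex. Here $\Gamma_N$ is the commute time of simple random walk on the path $\{0,\dots,N\}$.

\begin{theorem}\label{graph}
Let $o$ be a state of a reversible Markov chain on a countable set, and let $B$ be a set of states at graph distance at least $N$ from $o$. If $\Gamma$ is the time taken to go from $o$ to $B$ and back to $o$, then $\Gamma_N\preceq\Gamma$.
\end{theorem}

So, on any graph, it is stochastically optimal to put equal conductances on one geodesic from $o$ to $B$ and none elsewhere. Theorems~\ref{form} and~\ref{chain} give versions for symmetric diffusions and for general statespaces. Related estimates are the Carne--Varopoulos bound \cite{C,Va} for transition probabilities and Vir\'ag's bounds \cite{Vi} for the mean and large deviations of a hitting time. These involve the stationary weights, whereas Theorem~\ref{graph} involves only the distance, and is attained at all times simultaneously.

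\subsection{Motivation}
The problem comes from simulated tempering, where $X$ models the temperature and a commute is a round trip between its extremes. Theorem~\ref{main} says that the best tuning of this model is the same for every increasing loss function, and in particular for every deadline. Theorem~\ref{chain} applies to a reversible tempering chain itself, with no diffusion limit, provided that the hottest level can be collapsed to one state, as in the regenerative scheme of \cite{GT}.

Section~\ref{s2} collects formulae. In Section~\ref{s3} we solve the static problem by comparing L\'evy measures, and in Section~\ref{s4} we turn that comparison into a supermartingale. Section~\ref{s5} treats Markov chains, and Section~\ref{s6} gives examples which limit further extensions. The longer proofs are in the appendix.

\section{Notation and general formulae}\label{s2}
A \emph{scale function} is a function $s(x)=\int_0^xs'(u)\dd u$ with $0<s'<\infty$ such that both $s'$ and the speed density $m'=2/(\sigma^2s')$ are integrable on $[0,1]$. Put
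\[
p=\sqrt{s'},\qquad q=\sqrt{fm'},\qquad\text{so that}\quad \int_0^1pq=\sqrt2\,\ell .
\]
Let $\Delta_n(a,b)=\{a<u_1<v_1<\dots<u_n<v_n<b\}$, and define
\[
G_\al(x)=\sum_{n\ge0}\al^n\!\int_{\Delta_n(0,x)}\prod_{i=1}^nq(u_i)^2p(v_i)^2,\qquad
\tilde G_\al(x)=\sum_{n\ge0}\al^n\!\int_{\Delta_n(x,1)}\prod_{i=1}^np(u_i)^2q(v_i)^2,
\]
the terms with $n=0$ being $1$. For bounded $f$ these are the solutions of $\frac{\mathrm d}{\mathrm dm}\frac{\mathrm d}{\mathrm ds}u=\al fu$ with $u=1$ and $\mathrm du/\mathrm ds=0$ at $0$ and at $1$ respectively. For a static control started at $x$,
\begin{equation}\label{LT}
\E[e^{-\al J_\Gamma}]=\frac{G_\al(x)}{G_\al(1)\tilde G_\al(0)};
\end{equation}
see \cite[Theorem~2.6]{JH} or Lemma~\ref{mart} below. When $x=0$ this extends to unbounded $f$ by monotone convergence. The next inequality is the discounted result of \cite{JH}. We shall need its case of equality.

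\begin{lemma}\label{CS}
For each $\al>0$ we have $G_\al(1)\tilde G_\al(0)\ge\cosh^2(\ell\sqrt{2\al})$, with equality if and only if $s'$ is a.e.\ a constant multiple of $\sqrt f/\sigma$.
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality to $\al^{n/2}\prod q(u_i)p(v_i)$ and $\al^{n/2}\prod p(u_i)q(v_i)$, viewed as functions on the disjoint union of the $\Delta_n(0,1)$. Their inner product is $\sum_n(2\al\ell^2)^n/(2n)!$. Both equal $1$ for $n=0$, so equality holds exactly when they agree a.e., that is, when $q/p$ is a.e.\ constant.
\end{proof}

\begin{definition}
A \emph{tail} is a non-increasing integrable function $\nu:(0,\infty)\to[0,\infty)$. We write $\hat\nu(\al)=\al\int_0^\infty e^{-\al r}\nu(r)\dd r$, and we let $\xi(\nu)$ be a random variable with Laplace transform $e^{-\hat\nu}$.
\end{definition}

One may take $\xi(\nu)=\sum_i\operatorname{Leb}\{r:\nu(r)>e_i\}$, where the $e_i$ are the points of a unit Poisson process on $(0,\infty)$. This gives the standard comparison (see, e.g., \cite[Lemma~6.1]{KM})
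\begin{equation}\label{mono}
\nu\le\nu'\quad\Longrightarrow\quad\xi(\nu)\preceq\xi(\nu').
\end{equation}
Adding tails corresponds to adding independent variables. The exponential law with mean $a$ has tail
\[
\varepsilon(a,r)=\int_r^\infty e^{-u/a}\,\frac{\mathrm du}u,\qquad\text{with }\varepsilon(0,r)=0.
\]

Now suppose that $f$ is bounded. Consider the Hilbert--Schmidt operators on $L^2[0,1]$ with kernels
\[
K_y(v,u)=p(v)q(u)1_{\{u<v<y\}},\qquad \tilde K(v,u)=q(v)p(u)1_{\{u<v\}},\qquad K_*(v,u)=\sqrt{K_1(v,u)\tilde K(v,u)}.
\]
Denote their squared singular values, in decreasing order, by $a_k(y)$, $\tilde a_k$ and $b_k$, and put
\begin{equation}\label{tails}
\nu_y=\sum_k\varepsilon(a_k(y),\cdot),\qquad\tilde\nu=\sum_k\varepsilon(\tilde a_k,\cdot),\qquad\nu_*=2\sum_k\varepsilon(b_k,\cdot).
\end{equation}
The following is a form of the classical representation of a passage time as a sum of independent exponentials \cite{Ke}.

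\begin{lemma}\label{prod}
We have
\[
G_\al(y)=\prod_k(1+\al a_k(y)),\qquad\tilde G_\al(0)=\prod_k(1+\al\tilde a_k),\qquad\cosh(\ell\sqrt{2\al})=\prod_k(1+\al b_k).
\]
The functions in \eqref{tails} are tails, $G_\al(y)=e^{\hat\nu_y(\al)}$, $\tilde G_\al(0)=e^{\hat{\tilde\nu}(\al)}$, and $\xi(\nu_*)$ has the law of $\ell^2\Gamma_*$. For $y\le y'$ we have $a_k(y)\le a_k(y')$, and $\nu_{y'}-\nu_y$ is a tail.
\end{lemma}
\begin{proof}
The exterior power $\wedge^nK$ of an integral operator $K$ acts on $L^2(\{u_1<\dots<u_n\})$ with kernel $\det[K(v_i,u_j)]$. Its singular values are the products of $n$ singular values of $K$ with distinct indices \cite[Chapter~1]{Si}. Each row of the matrix $[1_{\{u_j<v_i\}}]$ consists of ones followed by zeros, and the number of ones is non-decreasing in $i$. The determinant is therefore $1$ if row $i$ has exactly $i$ ones for each $i$, and is $0$ otherwise. So, almost everywhere,
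\begin{equation}\label{wedge}
\wedge^nK_y(v,u)=1_{\Delta_n(0,y)}\prod_{i=1}^np(v_i)q(u_i).
\end{equation}
The same holds for $\tilde K$ and $K_*$, with $y=1$ and with $(p,q)$ replaced by $(q,p)$ and $(\sqrt{pq},\sqrt{pq})$. Multiplying the squared Hilbert--Schmidt norms by $\al^n$ and summing gives the three products. Since $\int_0^\infty\varepsilon(a,r)\dd r=a$, the sums in \eqref{tails} are tails with the stated transforms. Finally, $K_y=1_{[0,y]}K_{y'}$ gives $a_k(y)\le a_k(y')$, and $\varepsilon(a',\cdot)-\varepsilon(a,\cdot)$ is a tail when $a\le a'$.
\end{proof}

\section{The static problems}\label{s3}
By \eqref{LT} and Lemma~\ref{prod}, the cost of a static control started at $0$ has the law of $\xi(\nu_1+\tilde\nu)$. In view of \eqref{mono}, the next theorem answers the static version of Problem~\ref{prob}.

\begin{theorem}\label{major}
Let $f$ be bounded. For every scale function and every non-decreasing convex $\phi:\mathbb R\to[0,\infty)$,
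\begin{equation}\label{convex}
2\sum_k\phi(\log b_k)\le\sum_k\phi(\log a_k(1))+\sum_k\phi(\log\tilde a_k).
\end{equation}
In particular,
\begin{equation}\label{key}
\nu_*\le\nu_1+\tilde\nu .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{wedge}, the kernels of $\wedge^nK_1$ and $\wedge^n\tilde K$ are non-negative, and their geometric mean is the kernel of $\wedge^nK_*$. The Cauchy--Schwarz inequality, used as in \cite{KO}, gives
\[
|\langle g,\wedge^nK_*h\rangle|^2\le\langle|g|,\wedge^nK_1|h|\rangle\,\langle|g|,\wedge^n\tilde K|h|\rangle .
\]
Hence $\|\wedge^nK_*\|^2\le\|\wedge^nK_1\|\,\|\wedge^n\tilde K\|$ in operator norm, which says that
\[
\prod_{k\le n}b_k\le\prod_{k\le n}\sqrt{a_k(1)\tilde a_k}\qquad\text{for all }n.
\]
All these numbers are positive, since $b_k=8\ell^2/((2k-1)\pi)^2$. Weyl's majorisation lemma \cite{W} states that, if $(x_k)$ and $(y_k)$ are non-increasing and $\sum_{k\le n}x_k\le\sum_{k\le n}y_k$ for all $n$, then the same inequalities hold for $\phi(x_k)$ and $\phi(y_k)$. Take $x_k=\log b_k$ and $y_k=\frac12(\log a_k(1)+\log\tilde a_k)$, and use convexity once more, to obtain \eqref{convex}.

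For \eqref{key}, take $\phi(x)=\varepsilon(e^x,r)$. Its derivative $\exp(-re^{-x})$ is positive and increasing.
\end{proof}

The static bound also holds far from dimension one, by a different argument. We use the terminology of \cite{FOT}, with energy measures normalised by $\En(u,u)=\frac12\mu_{\langle u\rangle}(E)$.

\begin{theorem}\label{form}
Let $X$ be the diffusion associated with a strongly local regular Dirichlet form $(\En,\D)$ on $L^2(E,m)$, started at a point $o$ of positive capacity. Let $h$ be continuous and locally in $\D$, with $h(o)=0$ and $\mu_{\langle h\rangle}\le m$. For $\ell>0$, let $\Gamma\le\infty$ be the time of the first visit to $o$ after hitting $B=\{h\ge\ell\}$. Then $\ell^2\Gamma_*\preceq\Gamma$.
\end{theorem}

The condition on $h$ says that the quadratic variation of $h(X)$ grows at rate at most $1$. For example, $X$ may be Brownian motion with a gradient drift on a metric graph, and $h$ the distance from $o$.

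\section{The dynamic problems}\label{s4}
We use the random scale functions of \cite[Section~4]{JH}, with the reflection terms and the measurability condition written out.

\begin{definition}\label{control}
A \emph{dynamic control started at $x\in[0,1)$} consists of a filtered probability space satisfying the usual conditions, a continuous adapted process $X$ in $[0,1]$ with $X_0=x$, and a random scale function $s$, such that:
\begin{itemize}
\item[(i)] $s(y)$ is $\F_{T_y}$-measurable for each $y$;
\item[(ii)] $s(X_t)=s(x)+Z_t+L^0_t-L^1_t$, where $Z$ is a continuous local martingale with $\langle Z\rangle_t=\int_0^t(s'\sigma)^2(X_u)\dd u$, and $L^i$ is a continuous adapted increasing process which grows only when $X=i$.
\end{itemize}
The control is \emph{static} if $s$ is deterministic.
\end{definition}

All the objects of Section~\ref{s2} are now computed pathwise from $s$. Note that $G_\al(y)$ and $\nu_y$ are $\F_{T_y}$-measurable, while $\nu_*$ is deterministic.

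\begin{lemma}\label{mart}
Under any dynamic control, $\Gamma<\infty$ a.s. If $f$ is bounded and $\al\geq 0$, then $e^{-\al J_t}G_\al(X_t)$ is a continuous local martingale on $[0,T_1]$, and the conditional law of $J_\Gamma-J_{T_1}$ given $\F_{T_1}$ is that of $\xi(\tilde\nu)$. Consequently, if $s$ is deterministic on $[0,x]$,
\begin{equation}\label{path}
\E\bigl[e^{-\al J_\Gamma}G_\al(1)\tilde G_\al(0)\bigr]\le G_\al(x).
\end{equation}
\end{lemma}

Inequality \eqref{key} still holds on every path. However, $s$ now depends on the costs already incurred, so we cannot condition on $s$ and apply \eqref{mono}. Nor can we compare local characteristics, as in \cite{BR}, because a control may be faster than the optimum on the way up and slower on the way down. We keep track instead of the part of $\nu_*$ which is still outstanding at level $y$:
\begin{equation}\label{R}
R_y(r)=\sup_{u\ge r}\bigl(\nu_*(u)-\nu_y(u)\bigr)^+ .
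\end{equation}
This is the least tail with $\nu_y+R_y\ge\nu_*$. It satisfies
\begin{equation}\label{Rprop}
R_0=\nu_*,\qquad R_1\le\tilde\nu,\qquad 0\le R_y-R_{y'}\le\nu_{y'}-\nu_y\quad(y\le y').
\end{equation}
Indeed, the second statement follows from \eqref{key} because $\tilde\nu$ is non-increasing. The third follows from Lemma~\ref{prod}, which gives $0\le(\nu_{y'}-\nu_y)(u)\le(\nu_{y'}-\nu_y)(r)$ for $u\ge r$.

\begin{theorem}\label{dyn}
Let $f$ be bounded. For every dynamic control started at $x$ whose scale function is deterministic on $[0,x]$, we have $\xi(R_x)\preceq J_\Gamma$.
\end{theorem}

Theorems~\ref{main} and~\ref{constr} are deduced from this in the appendix.

\section{Discrete statespaces}\label{s5}
\subsection{Birth and death chains}
Let $X$ be an adapted process on $\{0,\dots,N\}$ with $X_0=0$. Given $\F_t$, it steps up with probability $p_{X_t}$ and otherwise steps down. Here $p_0=1$, $p_N=0$, and for $0<n<N$ the control $p_n\in(0,1)$ is $\F_{T_n}$-measurable. Let $\Gamma$ be the commute time between $0$ and $N$.

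\begin{theorem}\label{bd}
For every such control, $\Gamma_N\preceq\Gamma$.
\end{theorem}

\subsection{General reversible chains}
For a static chain we need no assumption on the geometry, and steps which do not change the level need not be counted. The statespace may also be uncountable.

\begin{theorem}\label{chain}
Let $X$ be a Markov chain on a measurable space $E$, reversible with respect to a $\sigma$-finite measure $\pi$, and started at a point $o$ with $0<\pi(\{o\})<\infty$. Let $h:E\to\mathbb Z$ be measurable, with $h(o)=0$, and suppose that $h(X)$ changes by at most $1$ at each step. Let $B\subseteq\{|h|\ge N\}$ be measurable, where $N\geq1$. Let $\Gamma$ be the time of the first visit to $o$ after hitting $B$, and let $J_n$ be the number of the first $n$ steps at which $h(X)$ changes. Then
\[
\P(\Gamma<\infty,\ J_\Gamma\le n)\le\P(\Gamma_N\le n)\qquad\text{for all }n.
\]
\end{theorem}

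Theorem~\ref{graph} follows on taking $h$ to be the graph distance from $o$, truncated at $N$, since $J_\Gamma\le\Gamma$.

\begin{remark}
A reversible continuous-time chain whose total jump rates are at most $1$ is a reversible discrete-time chain run by an independent unit Poisson clock. So Theorem~\ref{graph} holds for such chains too, with the rate $1$ simple random walk as the extremal case.
\end{remark}

\section{Examples and concluding remarks}\label{s6}
\begin{example}
The order in Theorem~\ref{main} cannot be strengthened to the likelihood ratio order, nor is $\Gamma$ in general distributed as $\Gamma_*$ plus an independent non-negative variable. Either property would make $\E[e^{-\al\Gamma}]/\E[e^{-\al\Gamma_*}]$ non-increasing in $\al$. For $\sigma\equiv1$ and constant drift $\mu\ne0$, this ratio is
\[
\frac{\cosh^2\sqrt{2\al}}{1+2\al\beta^{-2}\sinh^2\beta},\qquad\beta=\sqrt{\mu^2+2\al}.
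\]
It is less than $1$ for $\al>0$, but tends to $1$ as $\al\to\infty$.
\end{example}

\begin{example}
Theorem~\ref{graph} has no dynamic version on general graphs. Take the cycle $o,x,b,y$ with $B=\{b\}$, and choose the conductance of an edge when one of its ends is first visited. Always choose $1$, except that an edge still undecided on arrival at $b$ is given conductance $\frac12$. This exception has positive probability. When it occurs, the mean return time $\tau$ solves
\[
\tau=1+\tfrac23(1+\tfrac12\tau)+\tfrac13(1+\tfrac13\tau),
\]
so $\tau=18/5$ instead of $4$. The outward journey is unchanged, and so $\E[\Gamma]<8=\E[\Gamma_2]$.
\end{example}

\begin{example}
Unequal holding probabilities can destroy the stochastic minimum for birth and death chains. Let $N=2$, let the chain hold at $0$ with probability $\frac12$, and put $w=(1-p_1)/p_1$ and $r=z/(2-z)$. Then
\[
\E[z^\Gamma]=\frac{rz^3}{(1+w(1-rz))(1+w^{-1}(1-z^2))}.
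\]
The unique maximiser is given by $w^2=(1+z)(2-z)/(2+z)$, which depends on $z$.
\end{example}

\begin{remark}
In all our dynamic problems the drift below the starting point is already fixed. We make no claim about the situation of \cite{HJ}, where some of it may be chosen after time $T_1$.
\end{remark}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{mart}]
We first check that the It\^o--Tanaka formula survives the random choice of $s$. Let $k\ge0$ be a bounded Borel function multiplied by a random continuous function whose value at each $y$ is $\F_{T_y}$-measurable. Put $V(y)=\int_0^y\int_0^vk\dd m\dd s(v)$. We claim that
\begin{equation}\label{ito}
V(X_t)-\int_0^tk(X_u)\dd u\quad\text{is a local martingale on }[0,T_1].
\end{equation}

Let $Y=s(X)$, with local times $\Lambda^a_t$ chosen c\`adl\`ag in $a$. Let $\eta$ be the image of $k\dd m$ under $s$, so that $V(X_t)=\int(Y_t-a)^+\eta(\mathrm da)$. Form $\eta_n$ by moving the mass of each interval $((j-1)/n,j/n]$ to $j/n$. By Definition~\ref{control}(i), that mass is known by the first time that $Y\ge j/n$. Before that time, every term of Tanaka's formula for $(Y-j/n)^+$ vanishes. We may therefore multiply these formulae by the masses and add them, obtaining
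\[
\int\bigl[(Y_t-a)^+-(Y_0-a)^+\bigr]\eta_n(\mathrm da)=\int_0^t\eta_n([0,Y_u))\dd Y_u+\frac12\int\Lambda^a_t\,\eta_n(\mathrm da).
\]
The stochastic integrands are dominated by, and converge to, the continuous adapted process $\eta([0,Y_u])$. By dominated convergence the identity holds with $\eta$ in place of $\eta_n$. The density of $\eta$ is $(km'/s')\circ s^{-1}$, so the occupation formula \cite[Chapter~VI]{RY} turns the last term into
\[
\frac12\int_0^t(km's'\sigma^2)(X_u)\dd u=\int_0^tk(X_u)\dd u .
\]
Moreover, $\eta([0,Y])\dd L^0=0$, and $L^1$ is constant up to $T_1$. This proves \eqref{ito}. The same argument applied to $s(1)-Y$ gives the mirror-image statement on $[T_1,\Gamma]$, where all of $s$ is known.

Take $k\equiv1$. A continuous local martingale cannot tend to $-\infty$, so $T_1<\infty$ a.s., and likewise $\Gamma<\infty$. Next take $k=\al fG_\al$, for which $V=G_\al-1$. Integration by parts shows that $e^{-\al J_t}G_\al(X_t)$ is a local martingale on $[0,T_1]$. Similarly, $e^{-\al(J_t-J_{T_1})}\tilde G_\al(X_t)/\tilde G_\al(0)$ is a local martingale on $[T_1,\Gamma]$, and it is bounded by $1$. Hence
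\[
\E\bigl[e^{-\al(J_\Gamma-J_{T_1})}\,\big|\,\F_{T_1}\bigr]=1/\tilde G_\al(0),
\]
which identifies the conditional law. The left side of \eqref{path} is then $\E[e^{-\al J_{T_1}}G_\al(1)]$. This is at most $G_\al(x)$, because a positive local martingale is a supermartingale. For a static control the local martingale is bounded, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}]
The Bernstein polynomials of a continuous non-decreasing function on $[0,1]$ are non-decreasing and converge to it uniformly. It therefore suffices to show that $\E[g(J_\Gamma)]\le\E[g(\xi(R_x))]$ whenever
\[
g(z)=\sum_{j=0}^nc_je^{-jz}
\]
is non-increasing on $[0,\infty)$. The $c_j$ may have either sign. For $z\ge0$ and a tail $\nu$, put
\[
U(z,\nu)=\E[g(z+\xi(\nu))]=\sum_jc_je^{-jz-\hat\nu(j)}.
\]
This is non-increasing in $z$ and, by \eqref{mono}, in $\nu$.

Let $H_y=\nu_y+R_y$. By \eqref{Rprop},
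\begin{equation}\label{H}
0\le H_{y'}-H_y\le\nu_{y'}-\nu_y\qquad(y\le y').
\end{equation}
Since $\hat\nu_y(j)=\log G_j(y)$ is continuous in $y$, it follows that $\hat H_y(j)$ is continuous and non-decreasing in $y$. It is also $\F_{T_y}$-measurable. Let $M$ be the running maximum of $X$, and define the continuous adapted process
\[
W_t=\sum_jc_j\,e^{-jJ_t}G_j(X_t)\exp\bigl(-\hat H_{M_t}(j)\bigr),\qquad t\le T_1 .
\]
We have $|W_t|\le\sum|c_j|$, because $G_j(X_t)\le G_j(M_t)\le\exp\hat H_{M_t}(j)$. Also, $W_t=U(J_t,R_{M_t})$ whenever $X_t=M_t$.

The measures $\mathrm d\hat H_{M_t}(j)$ are carried by $\{t:X_t=M_t\}$. So Lemma~\ref{mart} and integration by parts show that $W+A$ is a local martingale, where
\[
A_t=\sum_j\int_0^t\beta_j(u)\dd\hat H_{M_u}(j),\qquad\beta_j(u)=c_j\exp\bigl(-jJ_u-\hat R_{M_u}(j)\bigr).
\]
For $u\le u'$, the definition of the transform and \eqref{H} give
\[
\sum_j\beta_j(u)\bigl(\hat H_{M_{u'}}(j)-\hat H_{M_u}(j)\bigr)
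=-\int_0^\infty\frac{\partial U}{\partial z}(J_u+r,R_{M_u})\,\bigl(H_{M_{u'}}-H_{M_u}\bigr)(r)\dd r\ \ge\ 0 .
\]
The $\beta_j$ are continuous, so each increment of $A$ is a limit of sums of such terms. Thus $A$ is non-decreasing, and $W$ is a bounded supermartingale. Finally, by Lemma~\ref{mart} and the inequality $R_1\le\tilde\nu$,
\[
\E[g(J_\Gamma)]=\E[U(J_{T_1},\tilde\nu)]\le\E[U(J_{T_1},R_1)]=\E[W_{T_1}]\le W_0=\E[g(\xi(R_x))].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For bounded $f$, the inequality is Theorem~\ref{dyn} with $x=0$, since $R_0=\nu_*$. In general, apply it to $f\wedge n$ and let $n\to\infty$.

By monotone convergence, \eqref{path} with $x=0$ also holds for unbounded $f$. If $J_\Gamma$ has the law of $\ell^2\Gamma_*$, it gives
\[
\E\Bigl[e^{-J_\Gamma}\bigl(G_1(1)\tilde G_1(0)-\cosh^2(\sqrt2\,\ell)\bigr)\Bigr]\le0 .
\]
By Lemma~\ref{CS}, a.s.\ $s'=c\sqrt f/\sigma$ a.e.\ for some $c>0$. Conversely, suppose that $s'$ has this form. Then $G_\al$ and $\tilde G_\al$ do not depend on $c$, and the same is true when they are computed for the cost $f\wedge n$. So the local martingales in Lemma~\ref{mart} are bounded, and \eqref{LT} holds for $f\wedge n$ and hence for $f$. Lemma~\ref{CS} now identifies the law of $J_\Gamma$ as that of $\ell^2\Gamma_*$.

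For the last assertion, note that $s'=\sqrt{f+\delta}/\sigma$ defines a scale function for each $\delta>0$. Under it $J_\Gamma\le J_\Gamma+\delta\Gamma$, which has the law of $\ell_\delta^2\Gamma_*$, where $\ell_\delta=\int\sqrt{f+\delta}/\sigma\to\ell$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constr}]
Suppose that $s_0'=c\sqrt f/\sigma$ on $[0,y]$, and extend it by the same formula to $[0,1]$. For this control $\nu_1+\tilde\nu=\nu_*$, so $\nu_*-\nu_x$ is a tail and equals $R_x$. By \eqref{LT} its cost has the law of $\xi(R_x)$. All the competing controls have the same $R_x$, so this one is a stochastic minimum by Theorem~\ref{dyn}.

For the converse we first find all the discounted optimisers; their value is that of \cite[Theorem~3.3]{JH}. Consider solutions of $\frac{\mathrm d}{\mathrm dm}\frac{\mathrm d}{\mathrm ds}u=\al fu$. Let $\left(\begin{smallmatrix}A_i&B_i\\C_i&D_i\end{smallmatrix}\right)$ be the matrix which carries $(u,\mathrm du/\mathrm ds)$ across $[0,y]$ for $i=0$, and across $[y,1]$ for $i=1$. Its entries are entire in $\al$ and positive for $\al>0$, and its determinant is $1$. The entries $A_i$ and $D_i$ are the analogues of $G_\al(1)$ and $\tilde G_\al(0)$ for the subinterval. For $\al>0$,
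\begin{align*}
G_\al(1)\tilde G_\al(0)&=(A_1A_0+B_1C_0)(C_1B_0+D_1D_0)\\
&\ge\Bigl(\sqrt{A_0D_0\,A_1D_1}+\sqrt{B_0C_0\,(A_1D_1-1)}\Bigr)^2,
\end{align*}
with equality if and only if $A_0B_0A_1C_1=C_0D_0B_1D_1$. By Lemma~\ref{CS} on $[y,1]$, the product $A_1D_1$ is least exactly when $s'=\kappa\sqrt{2f}/\sigma$ there for some $\kappa>0$. In that case $A_1=D_1$ and $B_1/C_1=\kappa^2/\al$. So the minimum of $G_\al(1)\tilde G_\al(0)$ is attained, and exactly by the control of this form with
\begin{equation}\label{kappa}
\al A_0B_0=\kappa^2C_0D_0 .
\end{equation}

A stochastic minimum does at least as well as every static control in each discounted problem. By \eqref{LT} and \eqref{path}, its scale function a.s.\ minimises $G_\al(1)\tilde G_\al(0)$ for all rational $\al>0$. Hence a single $\kappa$ satisfies \eqref{kappa} for all these $\al$, and so for all $\al\in\mathbb C$.

At a zero of $A_0$ or $D_0$ we have $\al\ne0$ and $B_0C_0=-1$. Thus \eqref{kappa} shows that $A_0$ and $D_0$ have the same zeros, with multiplicities. By Lemma~\ref{prod}, $A_0=D_0$, and then $\al B_0=\kappa^2C_0$. Putting $\al=\theta^2$ and $S(\theta)=\theta B_0(\theta^2)/\kappa$, we obtain
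\begin{equation}\label{pell}
A_0(\theta^2)^2-S(\theta)^2=1 .
\end{equation}

We next recall the standard bound on the growth of $A_0$. Let $\theta>0$, let $u=G_{\theta^2}$, and let $k$ be positive and $C^1$ on $[0,y]$. Then $z=u+\theta^{-1}k\,\mathrm du/\mathrm ds$ satisfies
\[
z'\le\bigl(\theta\max(p^2/k,\,kq^2)+|k'|/k\bigr)z .
\]
So $\limsup_{\theta\to\infty}\theta^{-1}\log A_0(\theta^2)\le\int_0^y\max(p^2/k,kq^2)$. By bounded approximation, this holds also when $k$ is $p/q$ truncated to $[1/n,n]$. The integrand is then at most $p^2+q^2$, and letting $n\to\infty$ gives
\begin{equation}\label{type}
\limsup_{\theta\to\infty}\theta^{-1}\log A_0(\theta^2)\le\int_0^ypq=:c_0 .
\end{equation}

Since $A_0$ has non-negative Taylor coefficients, \eqref{pell} and \eqref{type} show that $A_0(\theta^2)+S(\theta)$ is an entire function of exponential type without zeros. It is real on the real axis and equals $1$ at $0$, so it is $e^{c\theta}$ for some real $c$. Taking even parts gives $A_0(\theta^2)=\cosh c\theta$, where $|c|\le c_0$ by \eqref{type}. Hence $A_0D_0\le\cosh^2c_0\theta$. By Lemma~\ref{CS} on $[0,y]$, $s_0'$ is a constant multiple of $\sqrt f/\sigma$ there.
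\end{proof}

\begin{proof}[Proof of Theorem~\ref{bd}]
First fix the $p_n$. Define polynomials by $Q_0=1$, $Q_1(x)=x$ and
\[
xQ_n(x)=p_nQ_{n+1}(x)+(1-p_n)Q_{n-1}(x)\qquad(0<n<N).
\]
Optional stopping gives $\E[z^{T_n}]=1/Q_n(1/z)$. The polynomial $Q_n$ has degree $n$ and the parity of $n$, and $Q_n(1)=1$. Its zeros are the eigenvalues of the chain killed at $n$, so they lie in $(-1,1)$.

Consider the diffusion with $f\equiv1$, $\sigma\equiv\sqrt2/N$, and $s'=\prod_{i=1}^n(1-p_i)/p_i$ on $(n/N,(n+1)/N)$. On each such interval $G_{\theta^2}''=N^2\theta^2G_{\theta^2}$. Matching $\mathrm dG/\mathrm ds$ at the endpoints gives the recurrence above with $x=\cosh\theta$, and so $G_{\theta^2}(n/N)=Q_n(\cosh\theta)$. Put $c(a)=\cos(a^{-1/2}\wedge\frac\pi2)$. By Lemma~\ref{prod}, the positive zeros of $Q_n$ are the non-zero numbers among $c_k=c(a_k(n/N))$. Therefore
\[
\E[z^{T_n}]=z^n\prod_k\frac{1-c_k^2}{1-c_k^2z^2}.
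\]
The geometric law with generating function $(1-c(a)^2)/(1-c(a)^2z)$ has tail
\[
\varepsilon^\circ(a,r)=\sum_{j>r}\frac{c(a)^{2j}}{j} .
\]
Define $\nu_n$ (for $y=n/N$), $\tilde\nu$ and $\nu_*$ by \eqref{tails}, with $\varepsilon^\circ$ in place of $\varepsilon$. These are the tails of $(T_n-n)/2$, of $(\Gamma-T_N-N)/2$ (by reflection), and of $\Gamma_N/2-N$. Since $c$ is non-decreasing, $\nu_{n+1}-\nu_n$ is a tail.

Write $\omega=e^{-x/2}$. The derivative of $x\mapsto\varepsilon^\circ(e^x,r)$ is $\omega\cot\omega\,(\cos\omega)^{2\lfloor r\rfloor}$ for $\omega<\pi/2$, and is $0$ otherwise. It is non-negative and non-decreasing in $x$. So \eqref{convex} gives $\nu_*\le\nu_N+\tilde\nu$. Defining $R_n$ by \eqref{R}, we obtain as before
\[
R_0=\nu_*,\qquad R_N\le\tilde\nu,\qquad R_n\le R_{n+1}+\nu_{n+1}-\nu_n .
\]

Now let the control be dynamic, and put $Z_n=(T_n-n)/2$. The tails $\nu_{n+1}$ and $R_{n+1}$ depend only on $p_1,\dots,p_n$, so they are $\F_{T_n}$-measurable. Given $\F_{T_n}$, the increment $Z_{n+1}-Z_n$ has the law of $\xi(\nu_{n+1}-\nu_n)$. For bounded non-increasing $g$, let $U(z,\nu)=\E[g(z+\xi(\nu))]$. Then
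\[
\E[U(Z_{n+1},R_{n+1})\mid\F_{T_n}]=U(Z_n,R_{n+1}+\nu_{n+1}-\nu_n)\le U(Z_n,R_n).
\]
Hence $\E[g(\Gamma/2-N)]=\E[U(Z_N,\tilde\nu)]\le\E[U(Z_N,R_N)]\le U(0,\nu_*)=\E[g(\Gamma_N/2-N)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chain}]
Let $C$ be the Chebyshev polynomial with $C(\cos\omega)=\cos N\omega$. Its use in this setting goes back to Carne \cite{C}. We have $L_*(z):=\E[z^{\Gamma_N}]=C(1/z)^{-2}$. Fix $w\in(0,1)$, let $T_B$ be the hitting time of $B$, and for $0<z<1$ put
\[
\gamma(z)=\E\sum_{n\ge0}w^nz^{J_n}1_{\{X_n=o\}},\qquad
\gamma_0(z)=\E\sum_{n<T_B}w^nz^{J_n}1_{\{X_n=o\}},\qquad
L(z)=\E[w^\Gamma z^{J_\Gamma};\Gamma<\infty].
\]
The strong Markov property gives $\gamma-\gamma_0=L\gamma$.

Write the transition operator as $P_0+P_1$, where $P_0$ comprises the steps which preserve $h$. The operators $P_0$ and $P_0\pm P_1$ are self-adjoint contractions of $L^2(\pi)$. So $Q=I-wP_0$ is positive and invertible, and $-Q\le wP_1\le Q$. Thus $\Pi=wQ^{-1/2}P_1Q^{-1/2}$ has spectrum in $[-1,1]$. If $e$ is the normalised indicator of $o$, the spectral theorem gives
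\[
\gamma(z)=\langle e,(Q-zwP_1)^{-1}e\rangle=\langle Q^{-1/2}e,(I-z\Pi)^{-1}Q^{-1/2}e\rangle=\int\frac{\rho(\mathrm dx)}{1-zx}
\]
for a finite positive measure $\rho$ on $[-1,1]$. The same argument on $L^2(E\setminus B,\pi)$ represents $\gamma_0$ by a positive measure $\rho_0$. The odd moments of both measures vanish, because $J_n$ is even when $X_n=o$. Their moments of order less than $2N$ agree, because $J_\Gamma\ge2N$.

Now $(C(1/z)^2-C(x)^2)/(1-zx)$ is a polynomial in $x$ of degree $2N-1$. Its integral against $\rho-\rho_0$ is therefore zero, and so
\begin{equation}\label{cheb}
S(z):=\gamma(z)-C(1/z)^2\bigl(\gamma(z)-\gamma_0(z)\bigr)=\int\frac{(1-C(x)^2)\,\rho(\mathrm dx)+C(x)^2\rho_0(\mathrm dx)}{1-zx}.
\end{equation}
The measure in the numerator is positive and its odd moments vanish. Hence $S$ has non-negative Taylor coefficients.

If $\tau$ is the first return time to $o$, then $1/\gamma(z)=1-\E[w^\tau z^{J_\tau};\tau<\infty]$. So the coefficient of $z^n$ in $1/((1-z)\gamma(z))$ is $1-\E[w^\tau;\tau<\infty,J_\tau\le n]\ge0$. Thus all three factors on the right of
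\[
\frac{L_*(z)-L(z)}{1-z}=L_*(z)\cdot S(z)\cdot\frac1{(1-z)\gamma(z)}
\]
have non-negative coefficients. The coefficient of $z^n$ on the left is $\P(\Gamma_N\le n)-\E[w^\Gamma;\Gamma<\infty,J_\Gamma\le n]$. Let $w\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
We follow the previous proof, with finite propagation speed in place of the agreement of moments. The passage from a Davies--Gaffney estimate to finite propagation speed is a known device; see \cite{Sk}. We write $\En_\al=\En+\al\langle\cdot,\cdot\rangle$ and use quasi-continuous versions.

\emph{Step 1: resolvents.}
Since $o$ has positive capacity, $u\mapsto u(o)$ is a non-zero bounded functional on $(\D,\En_\al)$. Let $g_\al$ represent it, and put $\gamma(\al)=g_\al(o)>0$. If $-\mathcal L$ is the generator, then $g_\al=(1+\mathcal L)(\al+\mathcal L)^{-1}g_1$ and $\gamma(\al)=\En_1(g_1,g_\al)$. The spectral theorem gives
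\[
\gamma(\al)=\int\frac{\rho(\mathrm d\lambda)}{\al+\lambda}
\]
for a positive measure $\rho$ on $[0,\infty)$. Define $g^0_\al$, $\gamma_0$ and $\rho_0$ in the same way from the closed subspace $\D_0=\{u\in\D:u=0\text{ q.e.\ on }B\}$.

Then $v=g_\al-g^0_\al$ is the $\En_\al$-projection of $g_\al$ onto the orthogonal complement of $\D_0$. By \cite[Theorem~4.3.1]{FOT}, this projection is $x\mapsto\E_x[e^{-\al T_B}g_\al(X_{T_B})]$, where $T_B$ is the hitting time of $B$. The same theorem for the set $\{o\}$ gives $g_\al(x)=\gamma(\al)\E_x[e^{-\al T_{\{o\}}}]$ q.e. Exceptional sets are not hit from $o$, so
\[
\delta(\al):=\gamma(\al)-\gamma_0(\al)=v(o)=\En_\al(v,v)=\gamma(\al)L(\al),\qquad\text{where }L(\al)=\E[e^{-\al\Gamma}].
\]

\emph{Step 2: decay of $\delta$.}
Let $\al>1$, $\theta=\sqrt{2(\al-1)}$ and $\chi=\sinh(\theta(\ell-h^+)^+)$. Then $\chi$ is bounded and vanishes on $B$, and $\mu_{\langle\chi\rangle}\le\theta^2(1+\chi^2)m$ by the chain rule. Hence $\chi v$ and $\chi^2v$ lie in $\D_0$, and $\En_\al(v,\chi^2v)=0$. The Leibniz rule gives
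\[
\En_\al(\chi v,\chi v)=\En_\al(v,\chi^2v)+\frac12\int v^2\dd\mu_{\langle\chi\rangle}\le(\al-1)\int(1+\chi^2)v^2\dd m .
\]
So $\En_1(\chi v,\chi v)\le(\al-1)\int v^2\dd m\le\delta(\al)$. Since $u(o)^2\le\gamma(1)\En_1(u,u)$ for all $u\in\D$, we obtain
\[
\delta(\al)\le\gamma(1)\sinh^{-2}(\theta\ell)=O(e^{-b\sqrt\al})\quad\text{as }\al\to\infty,\qquad b=2\sqrt2\,\ell .
\]

\emph{Step 3: finite propagation speed.}
Fix $\al>0$, and put
\[
\psi(t)=\int\frac{\cos(t\sqrt\lambda)}{\al+\lambda}\,(\rho-\rho_0)(\mathrm d\lambda)-\delta(\al)\cosh(t\sqrt\al).
\]
The Laplace transform of this continuous function at $\zeta>\sqrt\al$ is $-\zeta\delta(\zeta^2)/(\zeta^2-\al)$, which is $O(e^{-b\zeta})$. Hence $\int_0^be^{\zeta(b-t)}\psi(t)\dd t$ is bounded for real $\zeta\ge0$. It is entire of exponential type, and is bounded for $\operatorname{Re}\zeta\le0$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants it is bounded, and so constant. The constant is $0$, as we see by letting $\zeta\to-\infty$. Thus $\psi=0$ on $[0,b]$.

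\emph{Step 4: factorisation.}
The identity $\psi(b)=0$ and the double angle formulae give the analogue of \eqref{cheb}:
\[
S(\al):=\gamma(\al)-\cosh^2(\ell\sqrt{2\al})\,\delta(\al)=\int\frac{\sin^2(\ell\sqrt{2\lambda})\,\rho(\mathrm d\lambda)+\cos^2(\ell\sqrt{2\lambda})\,\rho_0(\mathrm d\lambda)}{\al+\lambda}.
\]
So $S$ is completely monotone. Since $\gamma$ is a non-zero Stieltjes function, $1/(\al\gamma(\al))$ is also a Stieltjes function \cite[Theorems~6.2 and~7.3]{SSV}, and so is completely monotone. With $L_*(\al)=\cosh^{-2}(\ell\sqrt{2\al})$, it follows that
\[
\frac{L_*(\al)-L(\al)}\al=L_*(\al)\cdot S(\al)\cdot\frac1{\al\gamma(\al)}
\]
is completely monotone. The left side is the Laplace transform of the right-continuous function $\P(\ell^2\Gamma_*\le t)-\P(\Gamma\le t)$. By Bernstein's theorem, this function is non-negative.
\end{proof}

\end{document}
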